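\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Harmonic Forms and Transgression on Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the adiabatic limit of the harmonic forms on a principal $G$-bundle, in every degree and for every compact Lie group $G$. In particular, each primitive class on $G$ has a canonical transgression form which, if its Chern--Weil form is exact, becomes harmonic in the limit after a coexact form on the base is subtracted. This extends Redden's theorem on 3-forms. We also determine when the classical Chern--Simons form has this property. For $G$ simple, it does so exactly for quadratic and cubic invariants, for Pfaffians, and for the quintic invariant of $E_6$.
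\end{abstract}

\maketitle

\section{Introduction}

When the base of a principal bundle is made very large, the harmonic forms on the total space converge, and in low degrees their limits are built from Chern--Simons forms. This paper makes two points about higher degrees. The limits can always be written down by a finite formula. However, the transgression forms that appear in this formula are usually not those of Chern and Simons, and we list all cases in which they are.

Here is the setting. Let $\pi\colon P\to M$ be a principal $G$-bundle over a closed Riemannian manifold $(M,g_M)$, with connection $\Theta$ and curvature $\Omega$. The group $G$ is compact and carries a bi-invariant metric $g_G$. We assume that $G$ is connected. This costs nothing, since $P$ is a principal bundle for the identity component over a finite cover of $M$. The connection defines metrics
\[ g_\delta=\delta^{-2}\pi^*g_M\oplus g_G ,\]
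and we study the space
\[ \cH^k(P)=\lim_{\delta\to0}\Ker\Delta^k_{g_\delta}\subset\Omega^k(P). \]

The existence of this limit and its relation to the Leray--Serre spectral sequence are due to Mazzeo--Melrose \cite{MM90}, Dai \cite{Dai91} and Forman \cite{For95}; see \cite{AK00} for Riemannian foliations. Redden \cite{Red12} used that theory to compute $\cH^1(P)$ for all $G$, $\cH^2(P)$ for semisimple $G$, and $\cH^3(P)$ for simple $G$. His main theorem says that if $G$ is simple and the Chern--Weil 4-form is exact, then the Chern--Simons 3-form minus a coexact form on $M$ lies in $\cH^3(P)$. He applied this to string structures in \cite{Red11}, where he suggested that it belongs to a more general pattern. We know of no earlier calculation in higher degrees.

Our calculation uses two Green's operators. Let $\cH(\fg)$ be the algebra of invariant forms in $\Lambda\fg^*$, and put $\eta_\fg=d_\fg^*\Delta_\fg^{-1}$ and $\eta_M=d_M^*\Delta_M^{-1}$, both extended by zero on harmonic forms. Let $\iota_\Omega$ be contraction with the curvature, and let $\chi$ be the derivation of $\Omega(M)\otimes\cH(\fg)$ that sends each primitive form to its Chern--Weil form. The sums
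\[ T_\Theta=\sum_{n\ge0}(-\eta_\fg\iota_\Omega)^n,\qquad U=\sum_{n\ge0}(-\eta_M\chi)^n \]
are finite. Theorem \ref{thm:main} states that
\[ \cH^*(P)=T_\Theta\,U\,\cL(E). \]
Here $\cL(E)$ is a subspace of the finite-dimensional space $E=\cH^*(M)\otimes\cH(\fg)$, given by explicit linear equations. No assumption is made on $G$, on the degree, or on the spectral sequence. The harmonic representative of each class converges in $C^\infty$ with error $O(\delta^2)$, and this rate is sharp. As a special case, if $x$ is primitive of degree $2m-1$ and its Chern--Weil form equals $dh$ with $h$ coexact, then
\[ T_\Theta x-\pi^*h\in\cH^{2m-1}(P) \]
(Corollary \ref{cor:prim}).

One would like to replace $T_\Theta x$ here by the Chern--Simons form $\alpha_p(\Theta)$ of an invariant polynomial $p$ of degree $m$. Theorem \ref{thm:CS} decides, for every $G$ and $p$, whether this is possible for all bundles and connections. For simple $G$ it is possible exactly in the following cases:
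\[
\begin{array}{ll}
m=2, & \fg \text{ arbitrary};\\
m=3, & \fg=\mathfrak{su}(n);\\
p\text{ a multiple of the Pfaffian}, & \fg=\mathfrak{so}(2m);\\
m=5, & \fg=\mathfrak e_6 .
\end{array}
\]
For $\mathfrak{so}(8)$, linear combinations of the triality images of the Pfaffian are included. The first line is Redden's theorem. For $SU(n)$ the statement therefore extends to the 5-form and no further. For $Spin(n)$ with $n\ge9$ it fails for the 7-form of every nonzero quartic invariant.

Section \ref{sec:hodge} treats leading terms in a filtered complex. Its tool is the homological perturbation lemma (see \cite{Cra04}), and the finite-dimensional theory is close to \cite{For94}. Hodge reduction along the fibers appears in \cite{AC12}, and Mickler \cite{Mic26} follows it by Hodge reduction on the base in his study of analytic torsion. We use the same two steps. Section \ref{sec:invariant} identifies the first reduction with the Chevalley--Koszul complex. For this we rely on Alekseev--Meinrenken \cite{AM05}, who constructed canonical cochains of transgression of the kind used here. What is new is the identification of the adiabatic limit and the classification above. Both are proved in Section \ref{sec:calc}, without using the spectral estimates of \cite{MM90,Dai91,For95}.

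\section{Hodge Theory and Filtered Complexes}\label{sec:hodge}

\subsection{Leading terms}
By a \emph{weighted complex} we mean a real cochain complex $(K,d)$ with an inner product and a second grading $K=\bigoplus_{i\ge0}K^i$, called the weight. We require that the resulting bigrading be orthogonal, that finitely many weights occur in each degree, that $d$ not lower weight, and that $d$ have an adjoint $d^*\colon K\to K$. Completeness is not assumed. Write $a^i$ for the weight $i$ component of $a$, and define
\begin{align*}
B^i(K)&=\{a^i \mid a\in dK,\ a^j=0\text{ for }j<i\},\\
C^i(K)&=\{a^i \mid d^*a=0,\ a^j=0\text{ for }j>i\}.
\end{align*}
Exact and coclosed elements are orthogonal, so $B^i\perp C^i$. We call $K$ \emph{split} if $K^i=B^i\oplus C^i$ for all $i$. Put $B=\bigoplus B^i$, $C=\bigoplus C^i$, and
\begin{equation}\label{eq:L}
\cL(K)=\{a\in K\mid da=0,\ a^i\perp B^i(K)\text{ for all }i\}.
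\end{equation}
If $K$ is split, then $\cL(K)=C\cap\Ker d$.

\begin{lemma}\label{lem:split}
Finite-dimensional weighted complexes are split. If $K$ is split, then $K=dK\oplus C$, and each cohomology class has exactly one representative in $\cL(K)$.
\end{lemma}
\begin{proof}
In finite dimensions, $\dim B=\dim dK$ and $\dim C=\dim\Ker d^*$, and these add up to $\dim K$. If $K$ is split, the lowest component of any element can be removed by subtracting an exact element and an element of $C$, without creating lower components. Iterating gives $K=dK+C$. The sum is direct, because the lowest component of an element of $dK\cap C$ lies in $B^i\cap C^i=0$. The last assertion follows.
\end{proof}

\subsection{Reduction}
Suppose that $d=d'+\tau$, where $d'^2=0$, the operator $d'$ raises weight by exactly $r$, and $\tau$ raises it by more than $r$. Suppose also that $d'$ has an adjoint and a Hodge decomposition
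\[ K=\im d'\oplus\im d'^*\oplus\bar K,\qquad \bar K=\Ker d'\cap\Ker d'^*. \]
Let $\Pi$ be the projection onto $\bar K$. Let $\eta$ be the inverse of $d'\colon\im d'^*\to\im d'$, extended by zero. Then $\eta\tau$ and $\tau\eta$ raise weight, so we can define by finite geometric series
\[ I=(1+\eta\tau)^{-1}|_{\bar K},\qquad Q=\Pi(1+\tau\eta)^{-1},\qquad \bar d=\Pi\tau I. \]

\begin{proposition}\label{prop:reduce}
\begin{enumerate}
\item $(\bar K,\bar d)$ is a weighted complex, and $I$ and $Q$ are cochain maps. Moreover $\Pi I=1$ and $I\bar K=\{a\mid \eta a=\eta da=0\}$.
\item If $\bar K$ is split, then so is $K$, and
\[ C(K)=\im d'^*\oplus C(\bar K),\qquad \cL(K)=I\,\cL(\bar K). \]
\end{enumerate}
\end{proposition}
\begin{proof}
We have $d'\eta+\eta d'=1-\Pi$ and $\eta^2=\eta\Pi=\Pi\eta=0$. Therefore
\[ \eta da=(1+\eta\tau)a-\Pi a\qquad\text{whenever }\eta a=0. \]
So $\eta a=\eta da=0$ implies $a=I\Pi a$. Conversely, $a=Iu$ satisfies $a=u-\eta\tau a$, which gives $\eta a=0$, $\Pi a=u$ and $\eta da=0$. This identifies $I\bar K$ and shows that $d$ preserves it. Since $\Pi d'=0$, we get $dI=I\bar d$ and $\bar d^2=0$.

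The adjoint of $\bar d$ is $\Pi\tau^*J$, where $J=(1+\eta^*\tau^*)^{-1}|_{\bar K}=Q^*$. The same argument applied to $d^*$ gives $d^*J=J\bar d^*$, and hence $Qd=\bar dQ$. This proves (1).

If $a$ has pure weight, then $da=d'a+(\text{higher weights})$ and $d^*a=d'^*a+(\text{lower weights})$. Also, $I$ preserves lowest components and $J$ preserves highest components. Consequently
\[ \im d'\oplus B(\bar K)\subset B(K),\qquad \im d'^*\oplus C(\bar K)\subset C(K). \]
If $\bar K$ is split, the two left sides together span $K$. Since $B(K)\perp C(K)$, both inclusions are equalities and $K$ is split.

For $u\in\cL(\bar K)$, the element $Iu$ is closed and lies in $u+\im d'^*\subset C(K)$. Conversely, $a\in\cL(K)$ satisfies $\eta a=0$ and $da=0$. By (1) it equals $Iu$ with $u=\Pi a\in C(\bar K)$, and $\bar du=0$.
\end{proof}

\section{Invariant Forms and the Weil Algebra}\label{sec:invariant}

\subsection{The Lie algebra}
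Identify $\fg$ with $\fg^*$ by the metric, and choose an orthonormal basis $e_a$. Let $\theta^a$ and $v^a$ be the corresponding generators of $\Lambda\fg^*$ and $S\fg^*$. Let $L_a$ and $\iota_a$ be the action of $e_a$ on $\Lambda\fg^*$ and contraction with $e_a$. We use the sign appropriate to right-invariant forms, $d_\fg\theta=\frac12[\theta,\theta]$. Koszul's formulas (see \cite[\S2]{AM05}) then read
\begin{equation}\label{eq:koszul}
d_\fg=-\tfrac12\sum\theta^aL_a,\qquad d_\fg^*=\tfrac12\sum L_a\iota_a,\qquad \Delta_\fg=-\tfrac12\sum L_a^2 .
\end{equation}
In particular $\Ker\Delta_\fg=\cH(\fg)$. Let $\Pi_\fg$ be the projection onto this space.

By the Hopf--Samelson theorem, $\cH(\fg)$ is the exterior algebra on a homogeneous basis $x_1,\dots,x_r$ of the primitive forms, which have odd degree. The dual primitive multivectors $c_j$ generate $(\Lambda\fg)^G$, and the contraction $\iota(c_j)$ acts on $\cH(\fg)$ as $\partial/\partial x_j$.

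\subsection{Transgression}
Let $R=(S\fg^*)^G$. Write $R^m$ for its part of polynomial degree $m$, $R_+$ for the ideal of elements without constant term, and $(R_+)^2$ for the decomposable elements. The invariant part of the Weil algebra is
\[ W=(S\fg^*\otimes\Lambda\fg^*)^G,\qquad d=d_\fg+\iota_v,\qquad \iota_v=\sum v^a\iota_a . \]
Regard $p\in R^m$ as a symmetric multilinear form. Its Chern--Simons element \cite{CS74} is
\begin{equation}\label{eq:CS}
\alpha_p=m\int_0^1p\bigl(\theta,(sv+(s^2-s)d_\fg\theta)^{m-1}\bigr)\,ds=\sum_{k=0}^{m-1}a_kA_k(p),
\end{equation}
where $A_k(p)=p(\theta,(d_\fg\theta)^k,v^{m-1-k})$ and every constant $a_k$ is nonzero. It satisfies $d\alpha_p=p$. We quote two results.

\begin{itemize}
\item (Cartan, Chevalley; see \cite[Ch.~VI]{GHV76}.) The complex $W$ is acyclic in positive degrees. The map $p\mapsto\alpha_p|_{v=0}$ sends $R_+$ onto the primitive forms, and its kernel is $(R_+)^2$.
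\item (\cite[Theorem 3.1]{AM05}.) Let $\gamma$ be the distinguished transgression, a canonical linear map from the primitive forms to $R_+$, and let $p_j=\gamma(x_j)$ be the resulting generators of $R$. There is a degree-preserving cochain map
\[ \varphi\colon\Bigl(R\otimes\cH(\fg),\ \sum p_j\iota(c_j)\Bigr)\longrightarrow W \]
with $\varphi(1)=1$ that commutes with $R$ and with all $\iota(c_j)$.
\end{itemize}

Give each $v^a$ weight 2. Proposition \ref{prop:reduce} applies to $W$ with $d'=d_\fg$ and $\tau=\iota_v$. The reduced complex is $R\otimes\cH(\fg)$, and we denote the map $I$ by
\[ T=\sum_{n\ge0}(-\eta_\fg\iota_v)^n\colon R\otimes\cH(\fg)\to W . \]

\begin{proposition}\label{prop:weil}
The reduced differential $\Pi_\fg\iota_vT$ equals $\sum p_j\iota(c_j)$. In particular $dTx=\gamma(x)$ for primitive $x$, and $Tx-\alpha_{\gamma(x)}$ is exact in $W$.
\end{proposition}
\begin{proof}
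Up to sign, the adjoint of $\iota(c_j)$ is multiplication by a closed form. So $\iota(c_j)$ anticommutes with $d_\fg^*$. Being equivariant, it commutes with $\Delta_\fg$ and $\Pi_\fg$, and it clearly anticommutes with $\iota_v$. Hence the cochain map $Q=\Pi_\fg(1+\iota_v\eta_\fg)^{-1}$ is linear over the graded commutative algebra $\mathcal A=R\otimes\Lambda(c_1,\dots,c_r)$.

The $\mathcal A$-module $R\otimes\cH(\fg)$ is free on $x_1\cdots x_r$. The even endomorphism $Q\varphi$ is therefore multiplication by an even element of $\mathcal A$, so it commutes with $\sum p_j\iota(c_j)$. Since $Q\varphi(1)=1$, that element is 1 plus a nilpotent, and $Q\varphi$ is invertible. But $Q\varphi$ also intertwines $\sum p_j\iota(c_j)$ with the reduced differential. The two differentials are thus equal. The last assertion follows from acyclicity.
\end{proof}

\subsection{Invariant forms on $P$}
Let $K=\Omega(P)^G$, weighted by horizontal degree and given the $L^2$ inner product of $g_1$. It computes $H^*(P;\R)$, and it contains the harmonic forms of every $g_\delta$, because $G$ is connected and acts by isometries. As in \cite[\S3]{Red12},
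\[ K=\Omega(M;\Lambda\fg_P^*),\qquad d=d_\fg+d_\nabla+\iota_\Omega , \]
where $\fg_P$ is the adjoint bundle and fiberwise operators act with the Koszul sign. The three terms raise weight by 0, 1 and 2.

Substituting $\Theta$ for $\theta$ and $\Omega$ for $v$ gives the Chern--Weil cochain map $W\to K$, written $w\mapsto w(\Theta)$. It commutes with $d_\fg^*$, $\eta_\fg$ and $\Pi_\fg$, and it turns $\iota_v$ into $\iota_\Omega$. On $\bar K=\Omega(M)\otimes\cH(\fg)$ define
\[ T_\Theta(\beta\otimes y)=\pi^*\beta\wedge(Ty)(\Theta),\qquad \chi=\sum p_j(\Omega)\,\iota(c_j). \]
This agrees with the formula for $T_\Theta$ in the introduction.

\begin{proposition}\label{prop:fiber}
The reduction of $K$ with respect to $d'=d_\fg$ is $(\bar K,\,d_M+\chi)$, and the map $I$ is $T_\Theta$.
\end{proposition}
\begin{proof}
The Hodge decomposition for $d_\fg$ holds fiberwise, with harmonic part $\bar K$. The bundle maps $\eta_\fg$ and $\Pi_\fg$ come from equivariant maps and so are parallel. For $u\in\bar K$ we have $\eta_\fg T_\Theta u=0$, hence $\eta_\fg d_\nabla T_\Theta u=-d_\nabla\eta_\fg T_\Theta u=0$. It follows that $(1+\eta_\fg(d_\nabla+\iota_\Omega))T_\Theta u=u$, which says that $I=T_\Theta$. Finally $\Pi_\fg d_\nabla T_\Theta=d_M$, and $\Pi_\fg\iota_\Omega T_\Theta=\chi$ by Proposition \ref{prop:weil}.
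\end{proof}

\section{Calculation of the Harmonic Forms}\label{sec:calc}

\subsection{All degrees}
Let $\Pi_M$ be the harmonic projection on $M$, and set
\[ E=\cH^*(M)\otimes\cH(\fg),\qquad U=\sum_{n\ge0}(-\eta_M\chi)^n,\qquad d_E=\Pi_M\chi U . \]
We weight $E$ by the degree on $M$, and define $\cL(E)$ by \eqref{eq:L}.

\begin{theorem}\label{thm:main}
For every $(M,P,g_M,\Theta)$, the pair $(E,d_E)$ is a weighted complex and
\[ \cH^*(P)=T_\Theta\,U\,\cL(E). \]
More precisely, each class in $H^*(P;\R)$ has a unique representative $\omega_0$ in $T_\Theta U\cL(E)$. Its $g_\delta$-harmonic representative $\omega(\delta)$ has an asymptotic expansion in the $C^\infty$ topology,
\[ \omega(\delta)\sim\omega_0+\delta^2\omega_1+\delta^4\omega_2+\cdots\qquad(\delta\to0). \]
\end{theorem}
\begin{proof}
The operator $\chi$ raises weight by at least 2. So Proposition \ref{prop:reduce} applies to $\bar K$ with $d'=d_M$ and $\tau=\chi$. It gives the reduction $(E,d_E)$, with $I=U$. Since $E$ is finite-dimensional, it is split. Propositions \ref{prop:reduce} and \ref{prop:fiber} now show that $\bar K$ and $K$ are split and that
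\[ \cL(K)=T_\Theta\cL(\bar K)=T_\Theta U\cL(E). \]
Lemma \ref{lem:split} gives the unique representative $\omega_0$.

Put $t=\delta^2\le1$, and let $\rho_t$ be multiplication by $t^i$ on $K^i$. Up to a constant factor, the inner product of $g_\delta$ is $\langle\rho_t\,\cdot\,,\cdot\,\rangle$, so the $g_\delta$-adjoint of $d$ is $\rho_t^{-1}d^*\rho_t$. Let $\Pi_t$ be the $g_\delta$-orthogonal projection onto exact forms. It preserves $K$, its $L^2(g_1)$ operator norm is at most $t^{-\dim M/2}$, and $\omega(\delta)=\omega_0-\Pi_t\omega_0$.

Any $c\in C^i(K)$ is the highest component of a $g_1$-coclosed form $z$. The form
\[ t^i\rho_t^{-1}z=c+\sum_{j<i}t^{i-j}z^j \]
is $g_\delta$-coclosed, so $\Pi_t$ kills it. Now write an arbitrary $a\in K$ as $b+c$ with $b\in dK$ and $c\in C(K)$. We obtain
\[ \Pi_ta=b+t\,\Pi_tr(t), \]
where $r(t)$ is a polynomial with coefficients in $K$. Apply this identity to $r(0)$ and repeat. For every $N$ we get
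\[ \Pi_ta=b_0+tb_1+\dots+t^{N-1}b_{N-1}+t^N\Pi_tr_N(t), \]
where $r_N$ is a polynomial and the $b_n\in dK$ depend on neither $t$ nor $N$. For $a=\omega_0\in C(K)$ we have $b_0=0$. Since $N$ is arbitrary, the bound on $\Pi_t$ proves the expansion in $L^2$.

The form $\omega(\delta)$ satisfies $d\omega(\delta)=0$ and
\begin{equation}\label{eq:coclosed}
(d_\fg^*+t\,d_\nabla^*+t^2\iota_\Omega^*)\,\omega(\delta)=0 .
\end{equation}
Hence
\[ (d_\nabla+d_\nabla^*)\,\omega(\delta)=-(d_\fg+\iota_\Omega+t^{-1}d_\fg^*+t\,\iota_\Omega^*)\,\omega(\delta). \]
The operator on the left is elliptic on $M$, and the one on the right has order zero. By induction on $s$, the Sobolev norms satisfy $\|\omega(\delta)\|_s=O(t^{-s})$. The remainder after $N$ terms of the expansion is thus $O(t^N)$ in $L^2$ and $O(t^{-2s})$ in $H^{2s}$. By interpolation it is $O(t^{N/2-s})$ in $H^s$. As $N$ and $s$ are arbitrary, the expansion holds in $C^\infty$.
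\end{proof}

\begin{corollary}\label{cor:prim}
Let $x$ be a primitive form of degree $2m-1$, and let $p=\gamma(x)$. Suppose that $p(\Omega)$ is exact, and let $h$ be the coexact form on $M$ with $dh=p(\Omega)$. Then
\[ T_\Theta x-\pi^*h\in\cH^{2m-1}(P). \]
More generally, if $dH=p(\Omega)$, the class of $\alpha_p(\Theta)-\pi^*H$ is represented in $\cH^{2m-1}(P)$ by $T_\Theta x-\pi^*(h+\beta)$. Here $\beta$ is the projection of $H$ onto the orthogonal complement, in $\cH^{2m-1}(M)$, of the kernel of $\pi^*$ on cohomology.
\end{corollary}
\begin{proof}
The element $x-h\in\bar K$ is closed. We have $x\in C^0(\bar K)$, because the differential raises weight, and $h\in\im d_M^*\subset C(\bar K)$. So $x-h\in\cL(\bar K)$, and the first claim follows by applying $T_\Theta$.

In degree $k=2m-1$, the space $B^k(K)$ consists of the pullbacks from $M$ that are exact on $P$. The form $\pi^*\beta$ is orthogonal to these, so it lies in $\cL(K)$. Finally, $T_\Theta x-\alpha_p(\Theta)$ and $\pi^*(H-h-\beta)$ are exact.
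\end{proof}

The form $h+\beta$ is the analogue in every odd degree of the canonical 3-form of \cite{Red11}.

\begin{corollary}
If all real characteristic classes of $P$ vanish, then
\[ \cH^*(P)=T_\Theta U\bigl(\cH^*(M)\otimes\cH(\fg)\bigr). \]
\end{corollary}
\begin{proof}
Write $p_j(\Omega)=dh_j$. The substitution $x_j\mapsto x_j-h_j$ is an isomorphism $(\bar K,d_M)\to(\bar K,d_M+\chi)$. Thus $\dim\cL(E)=\dim H^*(P;\R)=\dim E$.
\end{proof}

\subsection{Chern--Simons forms}
For a polynomial $F$ on $\fg$ with values in a vector space, let $F(\partial)$ be the corresponding constant-coefficient differential operator. The formula $(F,p)=F(\partial)p$ defines an inner product on $R^m$. Comparing both sides on powers of linear forms shows that
\begin{equation}\label{eq:Ak}
A_k(p)=\tfrac{(m-1-k)!}{m!}\,\bigl[\xi\wedge(d_\fg\xi)^k\bigr](\partial)\,p ,
\end{equation}
where $\xi\in\fg=\Lambda^1\fg^*$ is the polynomial variable. We will also use
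\[ \Psi(\xi)=\sum_a[e_a,\xi]\wedge d_\fg[e_a,\xi],\qquad \Phi(\xi)=\xi\wedge\Psi(\xi)\in\Lambda^4\fg^* . \]

\begin{theorem}\label{thm:CS}
For $p\in R^m$ with $m\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $(M,P,g_M,\Theta)$ with $p(\Omega)$ exact, there is a form $h$ on $M$ such that $\alpha_p(\Theta)-\pi^*h\in\cH^{2m-1}(P)$.
\item[(b)] $\alpha_p=Tx$ for some primitive form $x$.
\item[(c)] Either $m=1$, or $p$ is a sum of invariants of simple ideals of $\fg$, each of one of these kinds:
\begin{itemize}
\item a quadratic invariant;
\item a cubic invariant of $\mathfrak{su}(n)$;
\item a multiple of the Pfaffian of $\mathfrak{so}(2m)$, $m\ge4$, or, for $m=4$, a linear combination of its triality images;
\item a quintic invariant of $\mathfrak e_6$.
\end{itemize}
\end{enumerate}
When these hold, $h$ may be taken to be the coexact solution of $dh=p(\Omega)$. When they fail, the conclusion of {\rm(a)} fails for some connection on the trivial bundle over any given $M$ with $\dim M\ge2m-2$.
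\end{theorem}

\begin{proof}
We show that all three statements are equivalent to
\begin{equation}\label{eq:star}
d_\fg^*\alpha_p=0\qquad\text{and}\qquad\Pi_\fg A_k(p)=0\ \text{ for }k<m-1 .
\end{equation}

If (b) holds, then $p=dTx=\gamma(x)$, and Corollary \ref{cor:prim} gives (a).

Suppose that the conclusion of (a) holds for every connection on the trivial bundle over some $M$ with $\dim M\ge2m-2$. By Theorem \ref{thm:main}, $\alpha_p(\Theta)-\pi^*h=T_\Theta u$, where $u=\Pi_\fg\alpha_p(\Theta)-h$ satisfies $d_M^*u=0$. It follows that $d_\fg^*\alpha_p(\Theta)=0$. It also follows that $b(\Omega)$ is coclosed whenever $b\in R$ is a coefficient of $\Pi_\fg A_k(p)$ in a basis of $\cH^{2k+1}(\fg)$. For $k<m-1$ this form is exact, since the bundle is trivial, and so it vanishes. Given $X\in\fg$, we can choose $\Theta$ so that its curvature at one point is $X\sigma$, where $\sigma$ is a 2-form with $\sigma^{m-1}\ne0$. Evaluating there shows that $d_\fg^*\alpha_p$ and these coefficients $b$ vanish at $v=X$. This proves \eqref{eq:star}.

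If \eqref{eq:star} holds, then $\eta_\fg\alpha_p=0$ and $\eta_\fg d\alpha_p=\eta_\fg p=0$. By Proposition \ref{prop:reduce}(1), $\alpha_p=T\Pi_\fg\alpha_p$. Also $\Pi_\fg\alpha_p=\alpha_p|_{v=0}$ is primitive. This is (b).

It remains to compare \eqref{eq:star} with (c). The case $m=1$ is immediate, so let $m\ge2$. We first claim that the second condition in \eqref{eq:star} is equivalent to $p\perp(R_+)^2$. For $y\in\cH^{2k+1}(\fg)$, put
\[ q_y(\xi)=\langle\xi\wedge(d_\fg\xi)^k,y\rangle\in R^{k+1}. \]
By \eqref{eq:Ak}, the condition says that $q_y(\partial)p=0$ whenever $\deg q_y<m$. Since $q_y(\partial)p$ is invariant, this means that $p\perp q_yR_+$ for these $y$. Again by \eqref{eq:Ak}, an element $F\in R^{k+1}$ is orthogonal to all $q_y$ exactly when $\alpha_F|_{v=0}=0$, that is, when $F$ is decomposable. So the $q_y$ span a complement of $(R_+)^2$ in $R_+$, and they generate $R$. The claim follows.

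Now $R$ is the tensor product of the invariant rings of the center and of the simple ideals. So $p\perp(R_+)^2$ holds exactly when $p$ is a sum of invariants of simple ideals, each orthogonal to the decomposables. The element $d_\fg^*\alpha_p$ is then the sum of the corresponding elements for these ideals, and it vanishes only if each of them does. We may therefore assume that $\fg$ is simple.

Put $\omega=d_\fg\xi$. Then $\iota_a\omega=-[e_a,\xi]$ and $L_a\omega=d_\fg[e_a,\xi]$. Moreover $\sum\langle\xi,e_a\rangle L_a\omega=0$, and $\sum[e_a,[e_a,\xi]]$ is a multiple of $\xi$. Using \eqref{eq:koszul}, we find
\[ d_\fg^*(\xi\wedge\omega^k)=\frac k2\sum_aL_a\bigl(\xi\wedge[e_a,\xi]\wedge\omega^{k-1}\bigr)=\binom k2\,\Phi(\xi)\wedge\omega^{k-2}. \]
By \eqref{eq:CS} and \eqref{eq:Ak}, $d_\fg^*\alpha_p=0$ if and only if $\Phi(\partial)p=0$. Thus \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:pde}
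p\perp(R_+)^2\qquad\text{and}\qquad\Phi(\partial)p=0 .
\end{equation}
Lemma \ref{lem:suff} below shows that the invariants in (c) satisfy \eqref{eq:pde}, and Lemma \ref{lem:nec} shows that no others do.
\end{proof}

\begin{remark}
The error $O(\delta^2)$ in Theorem \ref{thm:main} cannot be improved. Take $G$ simple, $p(\xi)=|\xi|^2$, and $\omega_0=\alpha_p(\Theta)-\pi^*h$. The coefficient of $t$ in \eqref{eq:coclosed} gives $d_\fg^*\omega_1=-d_\nabla^*\omega_0$. The component of $d_\nabla^*\omega_0$ in $\Omega^1(M;\fg_P^*)$ is $d_\nabla^*\Omega$. So $\omega_1\ne0$ unless $\Theta$ is a Yang--Mills connection.
\end{remark}

\subsection{Invariants of simple Lie algebras}
From now on $\fg$ is simple. We complexify freely, and we identify $R$ with the Weyl group invariants on a Cartan subalgebra $\mathfrak t$.

\begin{lemma}\label{lem:suff}
The invariants listed in Theorem \ref{thm:CS}{\rm(c)} satisfy \eqref{eq:pde}.
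\end{lemma}
\begin{proof}
There are no decomposables in degrees 2 and 3, nor in degree 5 for $\mathfrak e_6$. For $\mathfrak{so}(2m)$, the decomposables of degree $m$ are $O(2m)$-invariant, whereas the Pfaffian changes sign under a reflection. So the first condition holds.

For the second, suppose that the Hessian $[\xi\otimes\xi](\partial)p$ takes its values in one eigenspace of the Casimir operator on $S^2\fg$. The Casimir is scalar on $\fg$, so for some constant $\lambda$,
\[ \Bigl[\sum_a[e_a,\xi]\otimes[e_a,\xi]\Bigr](\partial)p=\lambda\,[\xi\otimes\xi](\partial)p . \]
Then $\Psi(\partial)p=\lambda[\xi\wedge d_\fg\xi](\partial)p$, and hence $\Phi(\partial)p=\lambda[\xi\wedge\xi\wedge d_\fg\xi](\partial)p=0$. It suffices to check this hypothesis in each case.

The Hessian of a quadratic invariant is invariant, and that of a cubic invariant takes values in a copy of $\fg$. The Hessian of the Pfaffian takes values in $\Lambda^4\R^{2m}\subset S^2(\Lambda^2\R^{2m})$, on which the Casimir is scalar. The triality images follow because \eqref{eq:pde} is preserved by automorphisms.

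For $\mathfrak e_6$ we have $S^2\fg=\mathbf1\oplus\mathbf{650}\oplus\mathbf{2430}$, where the last summand has highest weight $2\mu$ and $\mu$ is the highest root \cite{Sla81}. The Hessian of the quintic is an equivariant map $S^3\fg\to S^2\fg$. There is no cubic invariant, so its trivial component is zero. Suppose that $S^3\fg$ contained a highest weight vector of weight $2\mu$. The coroot of $\mu$ has eigenvalue 2 on the root vector $e_\mu$, and eigenvalue at most 1 on the rest of a weight basis of $\fg$. So every cubic monomial of weight $2\mu$ contains $e_\mu$, and our vector is $e_\mu u$ with $u\in S^2\fg$. Then $u$ is a highest weight vector of weight $\mu$, although $\fg$ does not occur in $S^2\fg$. The Hessian therefore takes values in $\mathbf{650}$.
\end{proof}

Put $F_d(\xi)=\tr(\ad_\xi^d)$, and let $\cJ\subset R$ be the span of $(R_+)^2$ and the polynomials
\[ \langle\nabla F_d,\nabla f\rangle,\qquad d\ge4\text{ even},\quad f\in R_+ . \]
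Taking $f=|\xi|^2$ shows that $F_d\in\cJ$ for every even $d\ge4$.

\begin{lemma}\label{lem:nec}
Every solution $p\in R^m$, $m\ge2$, of \eqref{eq:pde} is listed in Theorem \ref{thm:CS}{\rm(c)}.
\end{lemma}
\begin{proof}
We first show that $p$ is orthogonal to $\cJ$. For a symmetric endomorphism $S$ of $\fg$, let $\Xi_S=\sum Se_a\wedge d_\fg e_a$, so that
\[ \Xi_S(x,y,z)=\langle Sx,[y,z]\rangle+\text{cyclic permutations}. \]
The 2-form $\iota_y\Xi_S$ corresponds to the skew operator $\ad_{Sy}+S\ad_y+\ad_yS$. With $X=\ad_\xi$, we have $\Psi=-\Xi_{X^2}$. If $[y,\xi]=0$, then $\iota_y\Xi_{X^{2k}}$ corresponds to $\epsilon_kX^{2k}\ad_y$, where $\epsilon_0=3$ and $\epsilon_k=2$ for $k\ge1$.

Let $f\in R_+$ be homogeneous, and put $Y=\nabla f(\xi)$, which commutes with $\xi$. The inner product of 2-forms is $-\frac12$ times the trace pairing of the skew operators. Hence
\begin{align*}
\langle\Phi,Y\wedge\Xi_{X^{2k}}\rangle
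&=\langle\xi,Y\rangle\langle\Psi,\Xi_{X^{2k}}\rangle-\langle\iota_Y\Psi,\iota_\xi\Xi_{X^{2k}}\rangle\\
&=(\deg f)\,f\,\langle\Psi,\Xi_{X^{2k}}\rangle-\epsilon_k\tr(X^{2k+3}\ad_Y).
\end{align*}
The left side is orthogonal to $p$, because $\Phi(\partial)p=0$. The first term on the right is decomposable, and the second is a nonzero multiple of $\langle\nabla F_{2k+4},\nabla f\rangle$. So $p\perp\cJ$.

In degrees 2 and 3, the list contains all invariants. For $m\ge4$, by Lemma \ref{lem:suff}, it is enough to show that $\dim R^m/(R^m\cap\cJ)$ is at most the dimension of the listed space.

Let $\fg_\C$ be $\mathfrak{sl}_N$, $\mathfrak{sp}_N$, or $\mathfrak{so}_N$ with $N\ge7$, acting on $\C^N$. Put $s_j=\tr(\xi^j)$, with $j$ even in the last two cases. The $s_j$ generate $R$, together with the Pfaffian for $\mathfrak{so}_N$ with $N$ even. Write $\equiv$ for equality modulo decomposables. Summing over the roots, for even $d$, gives respectively
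\[ F_d\equiv2N\,s_d,\qquad F_d\equiv(N+2^{d-1})\,s_d,\qquad F_d\equiv(N-2^{d-1})\,s_d . \]
Using the trace form, $\langle\nabla s_4,\nabla s_j\rangle\equiv4j\,s_{j+2}$ for $j\ge2$. The operation $\langle\nabla\,\cdot\,,\nabla s_j\rangle$ preserves decomposables. So, except for $\mathfrak{so}_8$, taking $d=4$ and $f=s_j$ shows that $\cJ$ contains every $s_j$ with $j\ge4$. Only the Pfaffian remains. For $\mathfrak{so}_8$ we have $F_6\equiv-24s_6$, which leaves at most two dimensions, both in degree 4. The triality images of the Pfaffian span two dimensions, since the Pfaffian is the product of the weights of $\C^8$ taken up to sign, and triality carries these to the spin weights.

For the exceptional algebras, the required bound is Lemma \ref{lem:exc}.
\end{proof}

Power sums as basic invariants were studied by Mehta \cite{Meh88}, and scalar products of gradients modulo decomposables were computed in \cite{DPP15}. We give a direct proof of the facts we need, using eigenvectors of Weyl group elements as in Springer \cite{Spr74}.

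\begin{lemma}\label{lem:exc}
If $\fg$ is exceptional, then $\cJ$ contains $R^m$ for all $m\ge4$, except possibly for $m=5$ and $\fg=\mathfrak e_6$.
\end{lemma}
\begin{proof}
The following table lists the degrees of the basic invariants other than 2. It also lists the primes dividing the discriminant of the Killing form $\kappa=\sum_\alpha\alpha\otimes\alpha$ on the coroot lattice $L$.
\[
\begin{array}{c|l|l}
G_2&6&2,3\\
F_4&6,8,12&2,3\\
E_6&5,6,8,9,12&2,3\\
E_7&6,8,10,12,14,18&2,3\\
E_8&8,12,14,18,20,24,30&2,3,5
\end{array}
\]
The last column holds because $\kappa$ is $8,18,24,36,60$ times a form of determinant $3,4,3,2,1$, respectively. No degree is repeated. So it suffices to find one indecomposable element of $\cJ$ in each listed degree $d\ge6$.

Let $\zeta$ be a primitive $d$th root of unity. Choose $z\ne0$ in $\mathfrak t_\C$ at which all basic invariants of degree other than $d$ vanish. Then $z$ and $\zeta z$ have the same invariants, so some Weyl group element $w$ has eigenvalue $\zeta$. Every homogeneous invariant of positive degree less than $d$ vanishes on the $\zeta$-eigenvectors of $w$. An invariant of degree $d$ is therefore indecomposable if it is nonzero at one such eigenvector. The invariants are defined over $\mathbb Q$, so this test may be made over any field of characteristic zero containing $\zeta$.

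\emph{The case $d\ne9,10$.} Here $\ell=d-1$ is a prime that does not divide the discriminant. Replacing $w$ by $w^{\ell^{2k}}$ for large $k$, we may assume that its order $n$ is prime to $\ell$. The ring $\mathcal O=\mathbb Z_\ell[\zeta]$ is the unramified quadratic extension of $\mathbb Z_\ell$. Its automorphism $\zeta\mapsto\bar\zeta=\zeta^{-1}=\zeta^\ell$ satisfies $\bar a\equiv a^\ell \pmod\ell$.

The Hermitian form $\kappa(z,\bar z')$ on $L\otimes\mathcal O$ is unimodular. The projector $\frac1n\sum_{j=0}^{n-1}\zeta^{-j}w^j$ is integral and self-adjoint, so the form is also unimodular on the $\zeta$-eigenmodule. A nonzero Hermitian form over $\mathbb F_{\ell^2}$ has a non-isotropic vector. Hence there is a $\zeta$-eigenvector $z$ with
\[ F_d(z)=\sum_\alpha\alpha(z)\,\alpha(z)^\ell\equiv\kappa(z,\bar z)\not\equiv0\pmod\ell . \]
So $F_d\in\cJ$ is indecomposable.

\emph{The case $E_7$, $d=10$.} Realize $\mathfrak t_\C$ as $\{\sum y_i=0\}\subset\C^8$, with roots $y_i-y_j$ and $y_i+y_j+y_k+y_l$ for distinct indices. Let $\varepsilon$ be a primitive fifth root of unity, and let $z=(1,\varepsilon,\varepsilon^2,\varepsilon^3,\varepsilon^4,0,0,0)$. This is an $\varepsilon$-eigenvector of a 5-cycle, so the invariants of degrees 2, 6 and 8 vanish at $z$. The nonzero values of the roots at $z$ are $\varepsilon^i-\varepsilon^j$ once for each $i\neq j$, $\pm\varepsilon^i$ four times each, and $\pm(\varepsilon^i+\varepsilon^j)$ with $i<j$ three times each. The binomial theorem gives
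\[ \sum_{i,j}(\varepsilon^i\pm\varepsilon^j)^{10}=25\,(2\pm252). \]
Therefore
\[ F_{10}(z)=-6250+40+3\,(6350-5120)=-2520\ne0 , \]
and $F_{10}$ is indecomposable.

\emph{The case $E_6$, $d=9$.} The characteristic polynomial of $w$ is the ninth cyclotomic polynomial, which has degree 6. Take a $\zeta$-eigenvector $z$ defined over $\mathbb Q(\zeta)$. Its Galois conjugates span $\mathfrak t_\C$, so no root vanishes at $z$. The Jacobian of a set of basic invariants is a nonzero multiple of the product of the positive roots, so their gradients at $z$ are nonzero. By the first case, $F_6$ is a basic invariant. Let $f$ be the quintic one. Then $\nabla F_6(z)$ and $\nabla f(z)$ span the eigenlines of $w$ with eigenvalues $\zeta^5$ and $\zeta^4$. These two lines are dual under $\kappa$. Hence $\langle\nabla F_6,\nabla f\rangle\in\cJ$ is nonzero at $z$, and it is indecomposable.
\end{proof}

\end{document}
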